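\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A First-Order Phase Transition \\ for a 1D Gas with Purely Repulsive Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth, bounded and integrable pair potential on the real line, strictly decreasing with the distance, whose classical gas has a first-order phase transition: at a fixed density, the energy jumps at a finite positive temperature. The potential is a sum of infinitely many repulsive Kac potentials, each of which reduces to a variational problem on the circle. A sharp interface analysis shows that a triple point at one scale can be reproduced at the next scale with an arbitrarily small loss of latent heat.
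\end{abstract}

%======================================================================
\section{Introduction}

We study the classical gas of identical particles on the line with energy
\begin{equation}\label{eq:H}
H_\phi(x_1,\dots,x_N)=\sum_{i<j}\phi(x_i-x_j),\qquad x_i\in\R,
\end{equation}
where $\phi$ is even, integrable and nonincreasing on $[0,\infty)$. Thus two particles never attract each other. The partition functions at inverse temperature $\beta$ and activity $e^\mu$ are
\[
Q(N,L)=\frac1{N!}\int_{[0,L]^N}e^{-\beta H_\phi}\,dx,\qquad \Xi(L)=\sum_{N\ge0}e^{\mu N}Q(N,L),
\]
and the free energy and the pressure, both multiplied by $\beta$, are
\begin{equation}\label{eq:Fp}
F_\phi(\beta,\rho)=-\lim_{L\to\infty,\ N/L\to\rho}\frac1L\log Q(N,L),\qquad
p_\phi(\beta,\mu)=\lim_{L\to\infty}\frac1L\log\Xi(L).
\end{equation}
The question is whether repulsion alone can make these functions singular.

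For rapidly decaying potentials it cannot. This is van Hove's theorem~\cite{vanHove}, extended to potentials of infinite range and without a hard core in~\cite{Dobrushin,CCO}; a decay slightly faster than $r^{-2}$ suffices. Slowly decaying \emph{attractive} interactions do produce transitions, as Dyson showed on the lattice~\cite{Dyson} and Johansson in the continuum~\cite{Johansson}. Israel's convexity method~\cite{Israel} gives further long-range examples, but it does not provide monotone repulsive potentials.

The known results for integrable repulsive tails point the other way. Kerimov~\cite{Kerimov} proved the absence of transitions at low temperature in long-range antiferromagnetic chains whose ground states have rational density. Biskup, Chayes and Kivelson~\cite{BCK} showed that a slowly decaying repulsion destroys the spontaneous magnetization of a ferromagnet. Possible transitions in one-dimensional fluids with bounded repulsive potentials are examined in~\cite{PGT}. The crystalline order of jellium~\cite{Kunz} and the transitions observed numerically in Riesz gases~\cite{Lelotte} concern non-integrable potentials, which need a neutralizing background.

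The question is not specific to one dimension. The classical continuum transitions in higher dimensions use two species~\cite{RuelleWR} or many-body forces~\cite{LMP}. More recent ones use saturated interactions~\cite{DRC} or a modified Kac attraction~\cite{HJLP}. Two recent preprints~\cite{OA1,OA2} construct stable radial pair potentials in $\R^3$ with a derivative jump in temperature, but these potentials are not asserted to be repulsive. For repulsive pair potentials there is a well developed theory of uniqueness and analyticity~\cite{MP,GJMPPS}, and hard discs have a transition in the hyperbolic plane~\cite{BMP}. We know of no proof in the literature of a phase transition for a single species in Euclidean space with an integrable, nonincreasing pair potential.

Here we show that such a transition occurs already on the line. Theorem~\ref{thm:main} gives a potential with
\[
\phi\in C^\infty(\R)\cap L^1(\R),\qquad \phi>0,\qquad \phi'(r)<0\quad\text{for all }r>0,
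\]
and numbers $\beta_c,\rho_c\in(0,\infty)$, such that $\beta\mapsto F_\phi(\beta,\rho_c)$ is not differentiable at $\beta_c$. The potential is fixed and does not depend on the temperature, and the only limit in the statement is the thermodynamic one. By contrast, no such jump is possible if $\phi$ is convex on $(0,\infty)$; see Proposition~\ref{prop:convex}.

The proof uses infinitely many length scales, as in~\cite{Dyson}, and a Kac limit~\cite{LP,GP} at each of them. Phases can coexist in a Kac limit, but at any finite range the coexistence is rounded off, and the next scale has to restore it. The difficulty is that a repulsion of long range favours \emph{mixtures} of two phases with different densities. We therefore keep three phases $Y_-$, $X$, $Y_+$, in increasing order of density. At the next scale, pure $X$ is made to coexist with two periodic patterns formed almost entirely of $Y_-$ and $Y_+$. These patterns have densities on opposite sides of that of $X$, so they can serve as the new $Y_\pm$. Along the iteration the density differences tend to zero, while the entropy difference between $X$ and the patterns survives.

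The potential is designed for the purpose, and the scales are chosen by compactness arguments. In particular we obtain no decay rate beyond integrability. We do not know whether the same phenomenon is possible with $\phi(r)=O(r^{-\alpha})$ for some $\alpha\in(1,2]$.

The paper is arranged as follows. Section~\ref{sec:kac} introduces a class of decreasing Kac potentials whose limit is a variational problem on the circle. Section~\ref{sec:circle} produces a triple point for this problem and shows that it survives small errors in the underlying pressure. Section~\ref{sec:main} starts the iteration from a nearest neighbour gas and proves the main theorem. The Kac limit is proved in Appendix~\ref{app:kac}.

%======================================================================
\section{Repulsive Kac potentials}\label{sec:kac}

Let $\Rep$ be the set of even, continuous, integrable functions on $\R$ that are nonincreasing on $[0,\infty)$ and positive at $0$. Let $\Rep_c=\Rep\cap C_c^\infty(\R)$. These potentials are nonnegative and superstable. We use two classical facts.
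\begin{itemize}
\item If $\phi\in\Rep$ has finite range, the limits~\eqref{eq:Fp} exist, $F_\phi(\beta,\cdot)$ is convex and continuous on $[0,\infty)$, and $p_\phi(\beta,\cdot)$ is its Legendre transform~\cite[Chapter 3]{Ruelle}.
\item If $\phi\in\Rep_c$, then $p_\phi$ is real analytic on $(0,\infty)\times\R$; see~\cite{CCO} and also~\cite{Dobrushin}. Consequently $\partial_\mu p_\phi(\beta,\cdot)$ increases strictly from $0$ to $\infty$, and $F_\phi$ is $C^1$ on $(0,\infty)^2$.
\end{itemize}
The pressure is jointly convex in $(\beta,\mu)$ and the free energy is concave in $\beta$. We will often use that pointwise convergence of finite convex functions on an open set is locally uniform. In that case their subgradients are locally bounded, and limits of subgradients are subgradients of the limit.

\begin{lemma}\label{lem:cont}
Let $\phi,\tilde\phi\in\Rep$ both be at least $c>0$ on $[0,c]$. Suppose that $|\phi-\tilde\phi|\le\psi$, where $\psi$ is even and nonincreasing on $[0,\infty)$, and put $\|\psi\|=\psi(0)+\int\psi$. Then, on each compact subset of $(0,\infty)\times\R$,
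\[
|p_\phi-p_{\tilde\phi}|\le C\|\psi\|,
\]
where $C$ depends only on $c$ and on the compact set. Moreover, the first fact above holds for every $\phi\in\Rep$.
\end{lemma}

\begin{proof}
Divide $\R$ into cells of length $c$, with occupation numbers $n_i$. Then $\sum n_i^2\le N+2H_\phi/c$. Using $2n_in_j\le n_i^2+n_j^2$, we get
\[
|H_\phi-H_{\tilde\phi}|\le C\|\psi\|\sum_i n_i^2\le C'\|\psi\|\,(N+H_\phi).
\]
So the effect of replacing $\phi$ by $\tilde\phi$ is bounded by that of changing $\beta$ and $\mu$ by $O(\|\psi\|)$. The functions $L^{-1}\log\Xi(L)$ are convex and lie between $0$ and $e^\mu$. They are therefore locally Lipschitz, uniformly in $L$ and $\phi$, and the estimate follows in finite volume.

The same argument applies to $-L^{-1}\log Q(N,L)$. It is concave in $\beta$ and, by Jensen's inequality, exceeds its ideal gas value by an amount between $0$ and $\frac\beta2(N/L)^2\int\phi$. Now take $\tilde\phi=(\phi-\phi(R))_+$ and let $R\to\infty$. We see that the limits~\eqref{eq:Fp} exist and are locally uniform limits of those for $\tilde\phi$. The Legendre duality passes to the limit because all the free energies are at least $\rho\log\rho-\rho$.
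\end{proof}

Let $\T=\R/\mathbb Z$. For functions on $\T$ we write $\bar z=\int_\T z$ and $\langle z,w\rangle=\int_\T zw$. An even Lipschitz function $\Psi$ on $\T$ is called \emph{admissible} if $\min\Psi>\mathrm{Lip}(\Psi)$. Any even Lipschitz function becomes admissible after a large constant is added. For an admissible $\Psi$ and $L\ge1$, set
\begin{equation}\label{eq:KL}
K_L(r)=\frac1L\Big(1-\frac{|r|}L\Big)_+\Psi\Big(\frac rL\Big).
\end{equation}
Since $-\Psi(x)+(1-x)\Psi'(x)<0$ a.e.\ on $(0,1)$, we have $K_L'<0$ a.e.\ on $(0,L)$. Fix $\chi\in\Rep_c$ with integral $1$ and support $[-1,1]$, strictly decreasing on $[0,1]$. The formula
\[
(\chi*K_L)'(r)=\int_0^\infty K_L'(y)\big(\chi(r-y)-\chi(r+y)\big)\,dy
\]
shows that $\chi*K_L\in\Rep_c$, with negative derivative on $(0,L)$.

\begin{lemma}\label{lem:kac}
Let $\phi\in\Rep_c$ and let $\Psi$ be admissible. As $L\to\infty$, the pressure of $\phi+\chi*K_L$ converges locally uniformly to
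\begin{equation}\label{eq:Pi}
\Pi(\beta,\mu)=\sup_{0\le\rho\in L^1(\T)}\Big\{\mu\bar\rho-\int_\T F_\phi(\beta,\rho(x))\,dx-\frac\beta2\langle\rho,\Psi*\rho\rangle\Big\}.
\end{equation}
\end{lemma}

This is a form of the Gates--Penrose principle~\cite{GP}. The triangular factor in~\eqref{eq:KL} is what reduces the problem exactly to one period. The proof is in Appendix~\ref{app:kac}. Testing~\eqref{eq:Pi} with the constant $\rho=\partial_\mu p_\phi\le e^{\mu+1}$ gives
\begin{equation}\label{eq:Pip}
0\le p_\phi-\Pi\le \beta e^{2\mu+2}\|\Psi\|_\infty.
\end{equation}

We call a maximizer in~\eqref{eq:Pi} a \emph{phase} of $(\phi,\Psi,\beta,\mu)$. Its density, energy and entropy are
\[
m=\bar\rho,\qquad e=\int_\T\partial_\beta F_\phi(\beta,\rho)+\frac12\langle\rho,\Psi*\rho\rangle,\qquad S=\Pi(\beta,\mu)+\beta e-\mu m .
\]
The entropy of the gas with potential $\phi$ alone is $S_\phi=p_\phi-\beta\partial_\beta p_\phi-\mu\partial_\mu p_\phi$.

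\begin{lemma}\label{lem:phases}
The phases form a nonempty compact subset of $C(\T)$. They satisfy
\begin{equation}\label{eq:EL}
\rho=\partial_\mu p_\phi(\beta,\nu),\qquad S=\int_\T S_\phi(\beta,\nu(x))\,dx,\qquad\text{where }\ \nu=\mu-\beta\Psi*\rho.
\end{equation}
The subdifferential $\partial\Pi(\beta,\mu)$ is the convex hull of their vectors $(-e,m)$. If $(\Psi,\beta,\mu)$ converges to an admissible limit, with bounded Lipschitz constants, then any corresponding phases converge along a subsequence to a phase of the limit.
\end{lemma}

\begin{proof}
Since $F_\phi\ge\rho\log\rho-\rho$ and $\Psi>0$, maximizing sequences are weakly compact in $L^1$. The integral of $F_\phi$ is weakly lower semicontinuous and the other terms are weakly sequentially continuous, so a maximizer $\rho$ exists. Comparing it with $\rho+t(\tilde\rho-\rho)$ as $t\downarrow0$ shows that $\rho$ also maximizes $\int(\nu\tilde\rho-F_\phi(\beta,\tilde\rho))$ over $\tilde\rho$. This is the first identity in~\eqref{eq:EL}. The second holds because the terms with $\Psi$ cancel in $S$, leaving $\int(\beta\partial_\beta F_\phi-F_\phi)$.

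As $\nu\le\mu$, the phases are uniformly bounded, and so the functions $\nu$ are uniformly bounded and Lipschitz. This gives both compactness statements. Locally, $\Pi$ is thus a maximum over a compact family of $C^1$ functions, and the formula for $\partial\Pi$ is Danskin's theorem.
\end{proof}

%======================================================================
\section{Triple points on the circle}\label{sec:circle}

Near a triple point, a rescaled free energy is close to a piecewise linear function with three vertices. In this section we start from such a function and choose a kernel that produces a new triple point. Fix
\[
\mathcal S=[0.49,\,0.498],\qquad s_0=0.494,\qquad \eta=10^{-3}.
\]
For $s\in\mathcal S$ write $a=s-1$ and $b=s$. Let $f_s(z)=\max(z/a,z/b)$ on $[a,b]$ and $f_s=+\infty$ elsewhere. Let $\mathcal C(s,\eps)$ be the set of convex functions $f$, continuous on $[a,b]$, such that
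\begin{equation}\label{eq:class}
(1-2\eps)f_s\le f\le(1+2\eps)f_s\quad\text{on }\R .
\end{equation}
We always take $\eps\le1/10$. We denote by $P$ the Legendre transform of $f$ and put
\[
I=\partial f(0)=\{P=0\}.
\]
The endpoints of $I$ are within $O(\eps)$ of $1/a$ and $1/b$, and $|I|\le5$. Finally, set
\[
g_s=\frac2{s(1-s)},\quad \lambda_s=\frac1a+\frac1b,\quad \sigma_-=\frac{g_sa^2}4,\quad\sigma_+=\frac{g_sb^2}4,\quad\sigma=\sigma_-+\sigma_+ .
\]
The function $f_s(z)-\lambda_sz-g_sz^2/2$ is nonnegative and vanishes exactly at $a$, $0$ and $b$.

\subsection{The sharp interface problem}

Let $\Delta=\{(t_0,t_1,t_2): t_i\ge0,\ \sum t_i=1\}$, and let $\delta\in(0,0.01]$, to be fixed below. For $t\in\Delta$ put
\[
h=\sigma\big(4+\delta(t_2-t_0)\big),\quad k=\sigma\big(2+\delta(t_2-t_1)\big),\quad
\gamma=\frac{2h}{s(1-s)},\quad\kappa=\frac{2\pi^2k}{\sin^2\pi s}.
\]
Consider step functions $z:\T\to\{a,0,b\}$ with $\bar z=0$. Let $n_-$ and $n_+$ be the numbers of arcs forming $\{z=a\}$ and $\{z=b\}$, and let $\hat z=\int_\T z(x)e^{-2\pi ix}dx$. Define
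\[
\E^0_t(z)=2\sigma_-n_-+2\sigma_+n_+-\frac\gamma2\int_\T z^2+\frac\kappa2|\hat z|^2 .
\]
If $y=|\{z=0\}|$, then $\{z=a\}$ and $\{z=b\}$ have measures $s(1-y)$ and $(1-s)(1-y)$. With $r=\pi|\hat z|/\sin\pi s$, we therefore have
\begin{equation}\label{eq:E0}
\E^0_t(z)=2\sigma_-n_-+2\sigma_+n_+-h(1-y)+kr^2 .
\end{equation}
We single out three types of functions:
\begin{itemize}
\item type $0$: $z=0$;
\item type $1$: $y=0$ and $n_-=n_+=1$, so that $r=1$;
\item type $2$: $y=0$, $n_-=n_+=2$ and $r=0$, as for two equal antipodal arcs.
\end{itemize}
By~\eqref{eq:E0}, a function of type $i$ has energy $\sigma\delta(t_0-t_i)$.

\begin{lemma}\label{lem:sharp}
The minimizers of $\E^0_t$ are the functions of those types $i$ for which $t_i=\max_jt_j$.
\end{lemma}

\begin{proof}
We show that a function $z$ of none of the three types has strictly larger energy than one of the types. Note that $n_\pm\ge1$, $|h/\sigma-4|\le0.01$ and $|k/\sigma-2|\le0.01$. We allow $s\in[0.49,0.51]$, so that we can use the symmetry $(z,s)\mapsto(-z,1-s)$. In this range $\sigma_\pm\ge0.48\sigma$.

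If $n_-,n_+\ge2$, then~\eqref{eq:E0} shows that $z$ has larger energy than type $2$. Otherwise we may assume that $n_-=1$. We will compare $z$ with a function $\tilde z$ of type $1$, and choose the origin so that $\{\tilde z=a\}=[-s/2,s/2]$. Both functions have mean zero, so
\begin{equation}\label{eq:r}
r\ge1-\frac\pi{\sin\pi s}\int_\T|z-\tilde z|\,|\cos2\pi x-\cos\pi s|\,dx .
\end{equation}
The last factor is at most $2\pi$ times the distance from $x$ to $\{\pm s/2\}$.

Suppose first that $n_+=1$, so that $y>0$. If $y\ge0.6$, then $\E_t^0(z)\ge2\sigma-0.4h>0$. If $y<0.6$, obtain $\tilde z$ by dividing each of the two gaps between the arcs in the proportion $s:(1-s)$ and extending the values $a$ and $b$ over the respective parts. The integral in~\eqref{eq:r} is at most
\[
\pi y^2\big((1-s)s^2+s(1-s)^2\big)=\pi s(1-s)y^2 .
\]
Hence $r\ge1-2.5y^2>0$. The energy of $z$ exceeds that of type $1$ by
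\[
hy-k(1-r^2)\ge y\big(h-k(5y-6.25y^3)\big)\ge y(h-1.73k)>0 .
\]

Suppose now that $n_+\ge2$. Then
\[
\E^0_t(z)/\sigma\ge2.96-4.01(1-y)+1.99r^2,
\]
which is positive if $y\ge0.3$. If $y<0.3$, take the arc $\{\tilde z=a\}$ concentric with $\{z=a\}$. Inside this arc, $z$ and $\tilde z$ differ by at most $1$, and only on two end pieces of length $sy/2$. Outside it, they differ by $s$ on a set of measure at most $y$. So the integral in~\eqref{eq:r} is at most $\frac\pi2s^2y^2+sy(1+|\cos\pi s|)\le0.65y$. Hence $r\ge1-2.1y>0$, and
\[
\E^0_t(z)/\sigma\ge0.94-4.35y+8.77y^2>0 .\qedhere
\]
\end{proof}

The Lagrange multipliers of the constraint $\bar z=0$ for types $1$ and $2$ will turn out to be
\begin{equation}\label{eq:zeta}
\zeta_1=\frac{\gamma(1-2s)}2-\frac{\kappa\sin2\pi s}{2\pi},\qquad\zeta_2=\frac{\gamma(1-2s)}2 .
\end{equation}
Let $\zeta_1^0,\zeta_2^0$ be their values for $\delta=0$, and set
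\[
\omega=\zeta^0_2-\zeta^0_1,\qquad \xi=\zeta_1^0+s_0\omega .
\]
Since $\mathcal S$ is a compact subset of $(0,1/2)$, $\omega$ is bounded below by a positive constant. We now fix $\delta$ so small that
\begin{equation}\label{eq:delta}
|\zeta_i-\zeta_i^0|\le\eta\omega/2\qquad\text{for } i=1,2,\ s\in\mathcal S,\ t\in\Delta .
\end{equation}

\subsection{The choice of the kernel}

Let $f\in\mathcal C(s,\eps)$ with $\eps$ small. The two functions of $g>0$
\[
\inf_{0<z\le b}\Big(\frac{f(z)}z-\frac{gz}2\Big),\qquad\sup_{a\le z<0}\Big(\frac{f(z)}z-\frac{gz}2\Big)
\]
are continuous. By~\eqref{eq:class}, they are within $O(\eps)$ of $1/b-gb/2$ and $1/a-ga/2$. So they take a common value $\lambda_*=\lambda_s+O(\eps)$ at some $g_*=g_s+O(\eps)$, and the extrema are attained at points $z_+=b+O(\eps)$ and $z_-=a+O(\eps)$. Thus
\[
W(z):=f(z)-\lambda_*z-\frac{g_*}2z^2\ge0,\qquad W(z_-)=W(0)=W(z_+)=0 .
\]
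The function $W$ may have other zeros near these three.

For $\ell>0$ let $G_\ell(x)=\frac1{2\ell}\sum_{n\in\mathbb Z}e^{-|x+n|/\ell}$ be the Green function of $1-\ell^2\partial_{xx}$ on $\T$. We define
\begin{equation}\label{eq:kernel}
\begin{gathered}
g=g_*+\gamma\ell,\qquad\lambda=\lambda_*+\xi\ell,\qquad d_*=\omega\ell^4,\\
\Psi_t(x)=\ell^{-3}-g\,G_\ell(x)+\kappa\ell\cos2\pi x .
\end{gathered}
\end{equation}
Note that $\lambda$ and $d_*$ do not depend on $t$. We have $G_\ell=O(\ell^{-1})$ and $\mathrm{Lip}(G_\ell)=O(\ell^{-2})$. So for small $\eps$ and $\ell$ the kernels $\Psi_t$ are admissible, $\lambda$ is interior to $I$, and $d_*<1/4$. Consider
\[
\E_t(z)=\int_\T f(z)-\lambda\bar z+\frac12\langle z,\Psi_t*z\rangle .
\]
As in Lemma~\ref{lem:phases}, minimizers exist and satisfy
\begin{equation}\label{eq:ELz}
z\in\partial P(u)\ \text{ a.e.},\qquad\text{where }\ u=\lambda-\Psi_t*z\in C^1(\T).
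\end{equation}
We call $u$ the \emph{field} of $z$.

\begin{proposition}\label{prop:ideal}
There are $\eps_0\in(0,1/10]$ and $\ell_0>0$ such that the following holds for all $s\in\mathcal S$, $f\in\mathcal C(s,\eps_0)$, $\ell\le\ell_0$ and $t\in\Delta$. Every minimizer $z$ of $\E_t$ satisfies one of
\[
(A_0)\ \ z=0,\qquad (A_1)\ \ |\bar z/d_*-s_0|<\eta,\qquad (A_2)\ \ |\bar z/d_*-(s_0-1)|<\eta,
\]
and $(A_i)$ can hold only if $t_i>0$. If $z\ne0$, then $u'\neq0$ on $\{u\in I\}$ and
\begin{equation}\label{eq:pure}
\int_{\{u\in I\}}\varphi(u(x))\,dx\le\ell^{1/3}\int_I\varphi\qquad\text{for every Borel function }\varphi\ge0 .
\end{equation}
\end{proposition}

It is essential that the factor in~\eqref{eq:pure} tends to zero with $\ell$ while $\eps_0$ stays fixed. This is what makes the errors of the iteration summable.

\begin{proof}
Take any sequence of data with $f\in\mathcal C(s,\eps)$ and $\eps,\ell\to0$, with no relation between $\eps$ and $\ell$, and a sequence of minimizers $z$. It suffices to prove the conclusions for the late terms of a subsequence. We omit the index and assume that $s$ and $t$ converge. In limiting expressions, the parameters stand for their limits.

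\smallskip
\noindent\emph{Step 1: convergence to the sharp interface problem.}
We follow the argument of Modica and Mortola; see~\cite{Modica}. Put $w=G_\ell*z$ and
\[
D=\frac1\ell\Big(W(z)+\frac g2(w-z)^2+\frac g2\ell^2w'^2\Big)\ge0 .
\]
For given $z$, this $w$ minimizes $\int((w-z)^2+\ell^2w'^2)$, with value $\int z^2-\langle z,G_\ell*z\rangle$. Hence
\begin{equation}\label{eq:MM}
\frac{\E_t(z)}\ell=\int_\T D-\frac\gamma2\int_\T z^2+\frac\kappa2|\hat z|^2-\xi\bar z+\frac{\bar z^2}{2\ell^4},
\end{equation}
and any other choice of $w$ in $D$ gives an upper bound.

Let $V(w)=\min_z\{W(z)+\frac g2(w-z)^2\}$. Uniformly on $[-1,1]$,
\[
V(w)\to V_0(w):=\frac{g_s}2\,\mathrm{dist}\big(w,\{a,0,b\}\big)^2,
\]
because in the limit the function being minimized is piecewise linear in $z$. So $\Phi(w)=\int_0^w\sqrt{2gV}$ converges uniformly to a strictly increasing function $\Phi_0$, with $\Phi_0(a)=-\sigma_-$ and $\Phi_0(b)=\sigma_+$. Moreover $D\ge|(\Phi\circ w)'|$.

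Since $\E_t(z)\le\E_t(0)=0$, identity~\eqref{eq:MM} gives $\int D\le C$ and $\bar z\to0$. Thus $\Phi\circ w$ is bounded in $BV$, $\int V(w)\to0$ and $w-z\to0$ in $L^2$. Along a subsequence, $w$ and $z$ converge in $L^2$ to a step function $z_\infty$ with values in $\{a,0,b\}$ and mean zero. On every open set, the lower limit of $\int D$ is at least the variation of $\Phi_0\circ z_\infty$. On $\T$ this variation equals $2\sigma_-n_-+2\sigma_+n_+$. Therefore $\liminf\E_t(z)/\ell\ge\E^0_t(z_\infty)$.

Conversely, take a function of type $1$ or $2$. Choose a Lipschitz profile $\psi$ going from $a$ to $b$ on a bounded interval, with $\int(V_0(\psi)+\frac{g_s}2\psi'^2)$ as close as we like to its infimum $\Phi_0(b)-\Phi_0(a)=\sigma$. Replace each jump by this profile or its reflection, on the scale $\ell$. Then apply the affine change of values that sends $a,b$ to $z_-,z_+$. Use the result as a trial $w$, and take for the trial $z$ a pointwise minimizer in the definition of $V(w)$. Away from the layers, $z=w=z_\pm$ and $D=0$. Moving one layer by $o(1)$ makes $\bar z$ exactly zero. Together with the trial function $0$, this proves that the minimizers satisfy $\limsup\E_t(z)/\ell\le\min\E^0_t$.

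By Lemma~\ref{lem:sharp}, $z_\infty$ has some type $i$, and the limit of $t_i$ is at least $1/3$. Moreover $\int D$ converges to the total variation of $\Phi_0\circ z_\infty$. So, on every closed arc $B$ containing no jump of $z_\infty$,
\begin{equation}\label{eq:unif}
\int_BD\to0,\qquad\text{and hence}\qquad w\to z_\infty\ \text{ uniformly on }B .
\end{equation}

\smallskip
\noindent\emph{Step 2: type $0$.}
Let $v(x)=\int_\T\cos2\pi(x-x')\,z(x')\,dx'$. By~\eqref{eq:kernel},
\[
u=\lambda+gw-\kappa\ell v-\ell^{-3}\bar z .
\]
If $z_\infty=0$, the sum of the first three terms tends uniformly to $\lambda_s\in(1/a,1/b)$. If $\bar z>0$, we get $u<\max I$ everywhere. Then $z\le0$ by~\eqref{eq:ELz}, a contradiction. The case $\bar z<0$ is excluded in the same way. So $\bar z=0$, the values of $u$ are interior to $I$, and $z=0$. This is $(A_0)$.

\smallskip
\noindent\emph{Step 3: the densities of types $1$ and $2$.}
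Write
\[
u=\lambda_*+gw+\ell\vartheta,\qquad\vartheta=\zeta-\kappa v,\qquad\zeta=\xi-\ell^{-4}\bar z .
\]
We find the limit of $\zeta$ by a one-dimensional version of the Gibbs--Thomson argument of~\cite{LM}. Consider the Lipschitz function
\[
J=\frac1\ell\Big(P(u)-\frac g2w^2+\frac g2\ell^2w'^2\Big).
\]
We have $(P\circ u)'=zu'$ and $w-\ell^2w''=z$ a.e. It follows that $J'=z\vartheta'=-\kappa zv'$, which is uniformly bounded. Also $P(u)=uz-f(z)$, and substituting the definition of $W$ gives
\[
J=\frac\gamma2z^2+\vartheta z+\frac1\ell\Big(\frac g2\ell^2w'^2-W(z)-\frac g2(w-z)^2\Big).
\]
In particular,
\begin{equation}\label{eq:J}
\Big|J-\frac\gamma2z^2-\vartheta z\Big|\le D .
\end{equation}
Average over an arc inside $\{z_\infty=a\}$ and over an arc inside $\{z_\infty=b\}$. By~\eqref{eq:unif},
\[
J(0)=(a+o(1))\zeta+O(1)=(b+o(1))\zeta+O(1).
\]
So $\zeta$ and $J$ are bounded. Along a subsequence, $\zeta$ converges, and $J,\vartheta,v$ converge uniformly to continuous limits $J_\infty,\vartheta_\infty,v_\infty$. By~\eqref{eq:unif} and~\eqref{eq:J}, $J_\infty=\frac\gamma2z_\infty^2+\vartheta_\infty z_\infty$ away from the jumps. At a jump $x_0$, the continuity of $J_\infty$ yields
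\begin{equation}\label{eq:GT}
\vartheta_\infty(x_0)=-\frac{\gamma(a+b)}2=\frac{\gamma(1-2s)}2,\qquad J_\infty(x_0)=-\frac{\gamma ab}2=h>0 .
\end{equation}
For type $2$ we have $v_\infty=0$. For type $1$, with $\{z_\infty=a\}=[-s/2,s/2]$, we have $v_\infty(x)=-\pi^{-1}\sin\pi s\cos2\pi x$, and so $v_\infty(x_0)=-\sin(2\pi s)/2\pi$. In both cases $\zeta\to\zeta_i$, with $\zeta_i$ given by~\eqref{eq:zeta}. Since $\bar z/d_*=(\xi-\zeta)/\omega$, the alternative $(A_i)$ follows from~\eqref{eq:delta}.

\smallskip
\noindent\emph{Step 4: the field crosses $I$ quickly.}
As $\vartheta$ is bounded, $u$ is bounded. Locally uniformly away from the jumps,
\begin{equation}\label{eq:ulim}
u\to\lambda_s+g_sz_\infty=\pm\frac1{s(1-s)}\notin[1/a,1/b].
\end{equation}
So the set $\{u\in I\}$ lies in arbitrarily small neighbourhoods of the jumps, and $J\ge c>0$ on it by~\eqref{eq:GT}. On this set $P(u)=0$, so that
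\[
\ell^2w'^2=w^2+2\ell J/g .
\]
Hence $|u'|\ge g|w'|-C\ell\ge c\ell^{-1/2}$ there. The set is therefore a finite union of arcs, each mapped monotonically onto $I$ by $u$. On each arc $D\ge\frac g2|w||w'|$, and $w$ covers an interval of length at least $|I|/g-O(\ell)$. So each arc contributes at least a fixed positive amount to $\int D$, and the number of arcs is bounded. A change of variables gives~\eqref{eq:pure} with the factor $C\ell^{1/2}$, which is eventually smaller than $\ell^{1/3}$.
\end{proof}

\begin{remark}\label{rem:law}
{\rm Take $f=f_s$ and let $\ell\to0$. By~\eqref{eq:ulim}, the fields of the nonzero minimizers stay bounded. Their distributions tend to the law giving mass $s$ to $-1/(s(1-s))$ and mass $1-s$ to $1/(s(1-s))$. Since the sequence in the proof was arbitrary, this holds uniformly in $t$ and in the minimizer.}
\end{remark}

\subsection{Stability of the triple point}

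The pressure of a gas of finite range is analytic, so it can only approximate $P$. Fix $m_0,d>0$. We say that a sequence $(\phi_n,\beta_n,\mu_n,\tau_n)$, with $\phi_n\in\Rep_c$ and $\beta_n,\tau_n>0$, \emph{approximates $f$} if, for some constants $C_n$,
\begin{equation}\label{eq:approx}
P_n(u):=\frac1{\tau_n}\,p_{\phi_n}\Big(\beta_n,\mu_n+\frac{\tau_nu}d\Big)-\frac{m_0u}d-C_n\longrightarrow P(u)\qquad\text{for all }u\in\R .
\end{equation}
For a phase built on $\phi_n$, we write the function $\nu$ of~\eqref{eq:EL} as $\mu_n+\tau_nu/d$, and call $u$ the field of the phase.

\begin{proposition}\label{prop:stable}
Fix $f$ and $\ell$ as in Proposition~\ref{prop:ideal}, and a sequence approximating $f$. For all large $n$ there are an admissible kernel $\Psi^n$ and a number $\mu_n'$, with
\[
\beta_n\|\Psi^n\|_\infty+|\mu_n'-\mu_n|\le C\tau_n,
\]
such that the phases of $(\phi_n,\Psi^n,\beta_n,\mu_n')$ have the following properties.
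\begin{itemize}
\item[i)] One phase has a constant field $\lambda_n$, and $\lambda_n\to\lambda$. Let $m_n$ be its density.
\item[ii)] The smallest and largest densities of phases are $m_n+(s_n-1)d_n$ and $m_n+s_nd_n$, for some $s_n\in\mathcal S$ and $0<d_n\le d/2$.
\item[iii)] For any sequence of phases other than those in i), a subsequence of the fields converges in $C^1(\T)$ to the field of a nonzero minimizer of some $\E_t$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U$ be a compact neighbourhood of $\lambda$ in the interior of $I$, and fix $M>\max_tg$. Let $\lambda_n$ maximize $P_n(u)-(u-\lambda)^2/2M$ over $U$. Since $P_n\to0$ uniformly on $U$, we have $\lambda_n\to\lambda$ and $z_n:=P_n'(\lambda_n)\to0$. For large $n$ the maximum is interior, so
\begin{equation}\label{eq:touch}
P_n(u)\le P_n(\lambda_n)+z_n(u-\lambda_n)+\frac{(u-\lambda_n)^2}{2M},\qquad u\in U .
\end{equation}
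Put $m_n=m_0+dz_n$. For $t\in\Delta$, consider the kernel and the chemical potential
\[
\frac{\tau_n}{\beta_nd^2}\,\Psi_t,\qquad \mu_n+\frac{\tau_n\lambda_n}d+\frac{\tau_nm_n}{d^2}\,\overline{\Psi_t}.
\]
Let $f_n$ be the Legendre transform of $P_n$, and write $\rho=m_0+dz$. By~\eqref{eq:approx}, $F_{\phi_n}(\beta_n,\rho)=\mu_n\rho+\tau_n(f_n(z)-C_n)$. So the phases correspond to the minimizers of
\begin{equation}\label{eq:En}
\E_{n,t}(z)=\int_\T\big[f_n(z)-f_n(z_n)-\lambda_n(z-z_n)\big]+\frac12\big\langle z-z_n,\Psi_t*(z-z_n)\big\rangle .
\end{equation}
Their fields are $u=\lambda_n-\Psi_t*(z-z_n)$, and $z=P_n'(u)$.

Take any sequence of minimizers $z$ with $n\to\infty$ and $t$ convergent. The first integrand in~\eqref{eq:En} is nonnegative and $\E_{n,t}(z_n)=0$, so the quadratic term is nonpositive. Since $z\ge-m_0/d$ and $\Psi_t$ is bounded below by a positive constant, this bounds $z$ in $L^1$. Then $u$ is bounded, and so is $z=P'_n(u)$. Along a subsequence, $z$ converges weakly-$*$ to some $z_\infty$. As $\Psi_t$ is Lipschitz, $u\to\lambda-\Psi_t*z_\infty$ in $C^1$.

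For every bounded function $v$ we have $\int f_n(z)\ge\int(vz-P_n(v))$. Passing to the limit and taking the supremum over $v$ gives $\liminf\int f_n(z)\ge\int f(z_\infty)$. On the other hand, $f_n\to f$ locally uniformly on $(a,b)$. Comparing with $\theta z^*$, where $z^*$ minimizes $\E_t$ and $\theta\uparrow1$, we conclude that $z_\infty$ minimizes $\E_t$.

Suppose that $z_\infty=0$. Then $u\to\lambda$ and $z=P_n'(u)\to0$ uniformly. So $\lambda_n+M(z-z_n)\in U$ for large $n$. Using this point in the supremum that defines $f_n(z)$, together with~\eqref{eq:touch}, we see that the first integrand in~\eqref{eq:En} is at least $\frac M2(z-z_n)^2$. All Fourier coefficients of $\Psi_t$ are at least $-g$. Hence
\[
0\ge\E_{n,t}(z)\ge\frac{M-g}2\int_\T(z-z_n)^2,
\]
and $z$ is exactly the constant $z_n$.

By Proposition~\ref{prop:ideal}, it follows that for large $n$ and all $t$, every minimizer of $\E_{n,t}$ satisfies one of
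\[
(B_0)\ \ z=z_n,\qquad(B_1)\ \ \Big|\frac{\bar z-z_n}{d_*}-s_0\Big|\le\eta,\qquad(B_2)\ \ \Big|\frac{\bar z-z_n}{d_*}-(s_0-1)\Big|\le\eta,
\]
and that $(B_i)$ does not occur when $t_i=0$.

Fix such an $n$, and let $\Gamma_i$ be the set of $t\in\Delta$ for which some minimizer satisfies $(B_i)$. These sets are closed by Lemma~\ref{lem:phases}. For each $A\subset\{0,1,2\}$, the face $\{t_i=0\text{ for }i\notin A\}$ is covered by the sets $\Gamma_i$ with $i\in A$. By the Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM}, closed sets with this property have a common point $t$. We use it to define $\Psi^n$ and $\mu'_n$.

Properties i) and iii) have been proved. The extreme densities are $m_n+dd_*\alpha_+$ and $m_n-dd_*\alpha_-$, with $|\alpha_+-s_0|\le\eta$ and $|\alpha_--(1-s_0)|\le\eta$. So ii) holds with $d_n=dd_*(\alpha_++\alpha_-)$ and $s_n=\alpha_+/(\alpha_++\alpha_-)\in[0.493,0.495]$.
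\end{proof}

%======================================================================
\section{The phase transition}\label{sec:main}

We distinguish the phases by an order parameter
\[
\Ord=c_0+c_1m+c_2S,\qquad c_2\ne0,
\]
where $m$ is the density and $S$ the entropy. The constants are chosen in Lemma~\ref{lem:start} and are never changed afterwards.

\begin{definition}
Let $\phi\in\Rep_c$ and let $\Psi$ be admissible. We call $(\phi,\Psi,\beta,\mu)$ an $\eps$-triple point of width $d>0$ if
\begin{itemize}
\item[i)] one phase $X$, of density $m_0$, has $|\Ord-1|\le\eps$, and every other phase has $|\Ord|\le\eps$;
\item[ii)] the smallest and largest densities of phases are $m_0+(s-1)d$ and $m_0+sd$, for some $s\in\mathcal S$.
\end{itemize}
\end{definition}

The first triple point comes from hard rods with a repulsive shoulder at low temperature. The roles of $Y_-$, $X$ and $Y_+$ are played by the vacuum, the close packing of the shoulders, and the close packing of the rods.

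\begin{lemma}\label{lem:start}
For every $\eps>0$ there are constants $c_0,c_1,c_2$ for which an $\eps$-triple point exists.
\end{lemma}

\begin{proof}
Let $s=s_0$ and $q=1/(1-s)\in(1,2)$. Let $\phi^0(r)$ be $+\infty$ for $|r|<1$, $q$ for $1\le|r|<q$, and $0$ otherwise. Only nearest neighbours interact, so Takahashi's solution~\cite{Takahashi} applies. The pressure is the unique $p>0$ for which $e^{\mu-\beta\phi^0(r)-pr}$ is a probability density on $r>0$, that is,
\begin{equation}\label{eq:taka}
p=e^\mu\big(e^{-\beta q}e^{-p}+(1-e^{-\beta q})e^{-qp}\big).
\end{equation}
Implicit differentiation shows that $1/\rho$ is the mean of this probability density and that $S/\rho$ is its differential entropy.

The density is a mixture of two exponential laws of rate $p$, starting at $1$ and at $q$, with weights proportional to the two terms in~\eqref{eq:taka}. Therefore $\rho\le\min(1,p)$ and
\begin{equation}\label{eq:ent}
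0\le S-\rho(1-\log p)\le\rho\,\mathsf h,
\end{equation}
where $\mathsf h\le\log2$ is the entropy of the two weights.

Take $\beta=n$ and $\mu=n(u+q)$. By~\eqref{eq:taka},
\[
p/n\to\varpi(u):=\max\{0,\ (1-s)u+1,\ u\}.
\]
The function $\varpi(u)-(1-s)u-1$ is the Legendre transform of $f_s$, and $I=[-q,1/s]$. Put $\Sigma_n(u)=S+(\log n-1)\rho$. For $u>-q$ with $u\ne1/s$, one of the two weights tends to $0$, so~\eqref{eq:ent} gives
\[
\Sigma_n(u)\to\Sigma(u):=-\varpi'(u)\log\varpi(u).
\]
For $u<-q$, $p$ is exponentially small and $\Sigma_n(u)\to\Sigma(u):=0$. The convergence is locally uniform away from $-q$ and $1/s$.

We also have, for bounded $u$,
\begin{equation}\label{eq:dom}
|\Sigma_n(u)|\le C\big(1+\big|\log|u+q|\big|\big).
\end{equation}
To see this, put $v=u+q$. By~\eqref{eq:taka}, $e^{nv-qp}\le p\le e^{nv}$. If $v>0$, this gives $v/(q+1)\le p/n\le C$. If $v<0$, it gives $\rho\,|\log(p/n)|\le p|\log p|+e^{-n|v|}\log n\le2+|\log|v||$.

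Next we smooth the potential. For a nonnegative potential supported in $[-2,2]$, we have $\frac{\log\Xi(L)}{L+2}\le p\le\frac{\log\Xi(L)}L\le e^\mu$ for all $L$. So if potentials in $\Rep_c$ supported in $[-2,2]$ converge a.e.\ to $\phi^0$, their pressures converge to that of $\phi^0$ by dominated convergence. The gradients then converge locally uniformly. We can therefore choose $\phi_n\in\Rep_c$ so that $p$ and $\Sigma_n$ change by at most $1/n$ for $|u|\le n$. Then $(\phi_n,n,nq,n)$ approximates $f_s$, with $m_0=1-s$ and $d=1$.

Apply Proposition~\ref{prop:stable}, with $\ell$ to be chosen. By~\eqref{eq:EL}, a phase with field $u$ has
\[
S+(\log n-1)m=\int_\T\Sigma_n(u(x))\,dx .
\]
For the constant phase this tends to $\Sigma(\lambda)$. For the other phases, every limit point has the form $\int\Sigma(u)$, where $u$ is the field of a nonzero minimizer of some $\E_t$. Indeed, the fields converge in $C^1$ along a subsequence, and the limit crosses the levels $-q$ and $1/s$ transversally, so~\eqref{eq:dom} gives uniform integrability.

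Now let $\ell\to0$. Since $\Sigma$ is integrable on $I$, estimate~\eqref{eq:pure} and Remark~\ref{rem:law} give, uniformly over these minimizers,
\[
\Sigma(\lambda)\to\Sigma_X:=-(1-s)\log\frac{1-s}s,\qquad
\int_\T\Sigma(u)\to\Sigma_Y:=(1-s)\log\big(s(1-s)\big).
\]
The difference is $\Sigma_X-\Sigma_Y=-2(1-s)\log(1-s)>0$. We fix $\ell$ small, then $n$ large, and take
\[
\Ord=\frac{S+(\log n-1)m-\Sigma_Y}{\Sigma_X-\Sigma_Y}.\qedhere
\]
\end{proof}

The next lemma passes from one scale to the following one.

\begin{lemma}\label{lem:step}
Let $(\phi,\Psi,\beta,\mu)$ be an $\eps$-triple point of width $d$, with $\eps\le\eps_0$, and let $\theta>0$. Then there is an $(\eps+\theta)$-triple point $(\phi+\chi*K_L,\tilde\Psi,\tilde\beta,\tilde\mu)$ of width at most $d/2$, where $K_L$ is built from $\Psi$ and
\[
L\ge1/\theta,\qquad\|\tilde\Psi\|_\infty+|\tilde\beta-\beta|+|\tilde\mu-\mu|\le\theta .
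\]
\end{lemma}

\begin{proof}
To each phase associate the point $(z,\Ord)$, where $z=(m-m_0)/d$. These points form a compact set $\mathcal K$, and the phase $X$ gives a point $(0,\Ord_X)$. Put
\[
Z(u,\alpha)=\max_{\mathcal K}\,(uz+\alpha\Ord),\qquad P(u)=Z(u,1)-\Ord_X .
\]
The Legendre transform $f$ of $P$ is the lower convex envelope of the points $(z,\Ord_X-\Ord)$. One of these points is the origin. The others have heights in $[1-2\eps,1+2\eps]$, and their extreme abscissas are $s-1$ and $s$. Hence $f\in\mathcal C(s,\eps)$. For $u$ interior to $I$, only $X$ attains the maximum $Z(u,1)$. For $u\notin I$, $X$ does not attain it.

We now recover $Z$ by magnifying the pressure. Write $\Pi_0=\Pi(\beta,\mu)$. Since $S=\Pi_0+\beta e-\mu m$,
\[
uz+\alpha\Ord=(-e,m)\cdot T(u,\alpha)+\Lambda(u,\alpha),
\]
with the linear maps
\[
T(u,\alpha)=\Big(-c_2\beta\alpha,\ \frac ud+(c_1-c_2\mu)\alpha\Big),\qquad\Lambda(u,\alpha)=-\frac{m_0u}d+(c_0+c_2\Pi_0)\alpha .
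\]
By Lemma~\ref{lem:phases}, $Z-\Lambda$ is the directional derivative of $\Pi$ at $(\beta,\mu)$ in the direction $T(u,\alpha)$. Let $\tau_n=1/n$. By Lemma~\ref{lem:kac}, we can choose $L_n\ge n$ so that $\phi_n=\phi+\chi*K_{L_n}$ satisfies $|p_{\phi_n}-\Pi|\le\tau_n^2$ on a fixed neighbourhood of $(\beta,\mu)$. Then
\[
Z_n(u,\alpha):=\frac{p_{\phi_n}\big((\beta,\mu)+\tau_nT(u,\alpha)\big)-\Pi_0}{\tau_n}+\Lambda(u,\alpha)\longrightarrow Z(u,\alpha).
\]
In particular, with $(\beta_n,\mu_n)=(\beta,\mu)+\tau_nT(0,1)$, the sequence $(\phi_n,\beta_n,\mu_n,\tau_n)$ approximates $f$.

Let $\Ord_n(u)$ be the value of $c_0+c_1\partial_\mu p_{\phi_n}+c_2S_{\phi_n}$ at $(\beta_n,\mu_n+\tau_nu/d)$. This point tends to $(\beta,\mu)$, the pressure there tends to $\Pi_0$, and its gradient is bounded. Hence $\Ord_n(u)-\partial_\alpha Z_n(u,1)\to0$ locally uniformly.

The functions $Z_n$ are convex. So $\Ord_n$ is locally uniformly bounded, and if $u_n\to u$, every limit point of $\nabla Z_n(u_n,1)$ is in $\partial Z(u,1)$. This set is the convex hull of the maximizing points of $\mathcal K$. Thus every limit point of $\Ord_n(u_n)$ lies in
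\begin{equation}\label{eq:On}
\{\Ord_X\}\ \text{ if }u\in\operatorname{int}I,\qquad[-\eps,\eps]\ \text{ if }u\notin I,\qquad[-\eps,1+\eps]\ \text{ in all cases}.
\end{equation}

Fix $\ell\le\ell_0$ with $5\ell^{1/3}<\theta$, and apply Proposition~\ref{prop:stable}. By~\eqref{eq:EL}, a new phase with field $u$ has order parameter $\int_\T\Ord_n(u(x))\,dx$. For the constant phase this tends to $\Ord_X$. For any sequence of other phases, pass to a subsequence whose fields converge to some $u_\infty$ as in iii). By~\eqref{eq:On}, Fatou's lemma and~\eqref{eq:pure},
\[
\limsup_{n\to\infty}\Big|\int_\T\Ord_n(u(x))\,dx\Big|\le\eps+|\{u_\infty\in I\}|\le\eps+5\ell^{1/3}<\eps+\theta .
\]
So $(\phi_n,\Psi^n,\beta_n,\mu_n')$ has all the required properties when $n$ is large.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an even, positive function $\phi\in C^\infty(\R)\cap L^1(\R)$, with $\phi'(r)<0$ for all $r>0$, and there are $\beta_c,\rho_c\in(0,\infty)$, such that the one-sided derivatives of the free energy satisfy
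\[
\partial_\beta^-F_\phi(\beta_c,\rho_c)>\partial_\beta^+F_\phi(\beta_c,\rho_c).
\]
Moreover, for some $\mu_c\in\R$, the pressure $p_\phi(\cdot,\mu_c)$ is not differentiable at $\beta_c$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:start} gives an order parameter and an $(\eps_0/2)$-triple point $(\phi_1,\Psi_1,\beta_1,\mu_1)$. Apply Lemma~\ref{lem:step} repeatedly, with $\theta_j=2^{-j-1}\min(\eps_0,\beta_1)$ for $j\ge1$. We obtain $\eps_0$-triple points $(\phi_j,\Psi_j,\beta_j,\mu_j)$ whose widths tend to $0$. They satisfy $\sum_j\|\Psi_j\|_\infty<\infty$ and $(\beta_j,\mu_j)\to(\beta_c,\mu_c)$, with $\beta_c\ge\beta_1/2$.

The increment $\phi_{j+1}-\phi_j=\chi*K_{L_j}$ belongs to $\Rep_c$ and has negative derivative on $(0,L_j)$, where $L_j\to\infty$. Its integral is at most $\|\Psi_j\|_\infty$, and its derivative of order $i\ge0$ is bounded by $\|\Psi_j\|_\infty\|\chi^{(i)}\|_\infty$. So $\phi=\lim\phi_j$ is smooth, positive and integrable, with $\phi'<0$ on $(0,\infty)$.

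Let $\Pi_j$ be the function~\eqref{eq:Pi} for $(\phi_j,\Psi_j)$. By Lemma~\ref{lem:cont} with $\psi=\phi-\phi_j$, and by~\eqref{eq:Pip}, we have $\Pi_j\to p_\phi$ locally uniformly.

At the $j$-th triple point, take the phase $X$ and a phase of largest density. Their vectors $(-e,m)$ belong to $\partial\Pi_j(\beta_j,\mu_j)$. The difference of their densities tends to $0$, and their order parameters differ by at least $1-2\eps_0$. Along a subsequence we obtain two elements
\[
(-e_X,\rho_c),\ (-e_Y,\rho_c)\in\partial p_\phi(\beta_c,\mu_c),\qquad\text{with }\ c_2\beta_c\,(e_X-e_Y)\ge1-2\eps_0>0 .
\]
Thus $e_X\ne e_Y$, which proves the statement about the pressure.

For $e\in\{e_X,e_Y\}$ and all $(\beta,\mu)$, the subgradient inequality reads
\[
\mu\rho_c-p_\phi(\beta,\mu)\le\mu_c\rho_c-p_\phi(\beta_c,\mu_c)+e(\beta-\beta_c).
\]
Taking the supremum over $\mu$, first for $\beta=\beta_c$ and then for any $\beta$, we get
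\[
F_\phi(\beta,\rho_c)\le F_\phi(\beta_c,\rho_c)+e(\beta-\beta_c).
\]
So the concave function $F_\phi(\cdot,\rho_c)$ has two distinct supporting lines at $\beta_c$. Finally $\rho_c>0$, because $F_\phi(\cdot,0)=0$.
\end{proof}

The force $-\phi'$ in Theorem~\ref{thm:main} is positive, but it cannot be a nonincreasing function of the distance. The reason is that a kernel which is convex on the half-line gives a convex energy on ordered configurations. This is the one-dimensional displacement convexity used for logarithmic and Riesz kernels in~\cite{CFP,CHSV}. Combined with the known argument for the variance of the information content of a log-concave law~\cite{FMW}, it bounds the specific heat.

\begin{proposition}\label{prop:convex}
If $\phi\in\Rep$ is convex on $(0,\infty)$, then $F_\phi(\cdot,\rho)$ is $C^1$ for every $\rho>0$, and $0\le-\beta^2\partial^2_\beta F_\phi\le\rho$ in the sense of distributions.
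\end{proposition}

\begin{proof}
The energy $H_\phi$ is convex on the convex set $\Omega=\{0<x_1<\dots<x_N<L\}$. We have
\[
\beta^NQ(N,L)=\int_{\beta\Omega}e^{-\beta H_\phi(y/\beta)}\,dy,
\]
and $\beta H_\phi(y/\beta)$ is jointly convex on the cone $\{(\beta,y):\beta>0,\ y\in\beta\Omega\}$. Marginals of log-concave functions are log-concave~\cite{Prekopa}, so $\beta^NQ(N,L)$ is log-concave in $\beta$. In the thermodynamic limit, $F_\phi(\beta,\rho)-\rho\log\beta$ is convex in $\beta$. Since $F_\phi(\cdot,\rho)$ is concave, the claim follows.
\end{proof}

%======================================================================
\appendix
\section{The Kac limit}\label{app:kac}

We prove Lemma~\ref{lem:kac} by the coarse-graining method of~\cite{LP,GP}. By convexity, pointwise convergence is enough. The difference $\chi*K_L-K_L$ is $O(L^{-2})$ and is supported in $[-L-1,L+1]$. By Lemma~\ref{lem:cont}, we may therefore work with $\phi+K_L$.

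Let $R$ be the range of $\phi$. Below, $Q$, $\Xi$ and $F$ refer to $\phi$ at the given $\beta$. Divide $\T$ into $M>2$ equal cells, and let $\Psi_{ij}$ be the mean of $\Psi(x-y)$ over the cells $i$ and $j$. By admissibility,
\begin{equation}\label{eq:cells}
(1-2/M)\Psi_{ij}\le\Psi(x-y)\le(1+2/M)\Psi_{ij}
\end{equation}
for $x$ and $y$ in these cells.

\smallskip
\noindent\emph{Upper bound.}
For $t\in[0,L)$, let $H^t$ be the sum of $L^{-1}\Psi((x-y)/L)$ over the pairs of particles that lie in a common block $t+L[n,n+1)$, $n\in\mathbb Z$. Two points at distance $r$ lie in a common block for a fraction $(1-r/L)_+$ of the values of $t$. So $H_{K_L}$ is the average of $H^t$ over $t$. Apply H\"older's inequality to this average, and drop the nonnegative interaction $\phi$ between different blocks. This gives
\[
p_{\phi+K_L}\le L^{-1}\log\Xi^*,
\]
where $\Xi^*$ is the grand partition function on $[0,L]$ for the pair potential $\phi+L^{-1}\Psi(\cdot/L)$.

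Divide $[0,L]$ into $M$ equal cells with occupation numbers $N_i$, and drop $\phi$ between different cells. Put $N=\sum N_i$ and $L'=L+MR$, and let $\rho$ be the step function on $\T$ with values $\rho_i=MN_i/L'$. Intervals separated by gaps of length $R$ do not interact through $\phi$. Hence $\Xi(l)\le e^{(l+R)p_\phi}$ for every length $l$ and every chemical potential. Optimizing over the chemical potential, we get
\[
Q(N_i,L/M)\le\exp\big(-(L'/M)F(\rho_i)\big).
\]
By~\eqref{eq:cells}, the energy due to $\Psi$ is at least
\[
(1-2/M)\frac{L'}2\langle\rho,\Psi*\rho\rangle-\frac{N\|\Psi\|_\infty}{2L}.
\]
Fix $\eps>0$, and let $\Pi_{M,\eps}$ be the supremum~\eqref{eq:Pi} with $\mu+2\eps$ and $(1-2/M)\Psi$ in place of $\mu$ and $\Psi$. For large $L$, the contribution of $(N_i)$ to $\Xi^*$ is at most $e^{-\eps N}e^{L'\Pi_{M,\eps}}$. Summing over $(N_i)$ costs a factor $(1-e^{-\eps})^{-M}$, so
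\[
\limsup_{L\to\infty}p_{\phi+K_L}\le\Pi_{M,\eps}.
\]
The supremum~\eqref{eq:Pi} is a finite convex function of $\mu$ and of a positive factor multiplying $\Psi$, so it is continuous in both. Thus $\Pi_{M,\eps}\to\Pi$ as $M\to\infty$ and $\eps\to0$.

\smallskip
\noindent\emph{Lower bound.}
Let $\rho$ be a positive step function with values $\rho_i$ on the $M$ cells. In each block $L[n,n+1)$, place $N_i=\lfloor\rho_iL/M\rfloor$ particles in the $i$-th cell, shortened by $R$. Different cells then do not interact through $\phi$. We have $K_L\ge0$ and
\[
\sum_{n\in\mathbb Z}K_L(r+nL)=L^{-1}\Psi(r/L).
\]
So, by~\eqref{eq:cells}, the energy due to $K_L$ is at most $(1+2/M)\frac L2\langle\rho,\Psi*\rho\rangle$ per block. Also $\log Q(N_i,L/M-R)=-(L/M)F(\rho_i)+o(L)$. Therefore
\[
\liminf_{L\to\infty}p_{\phi+K_L}\ge\mu\bar\rho-\int_\T F(\rho)-(1+2/M)\frac\beta2\langle\rho,\Psi*\rho\rangle .
\]
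The proof of Lemma~\ref{lem:phases} does not use the Kac limit, and it shows that~\eqref{eq:Pi} has a continuous positive maximizer. Taking for $\rho_i$ its cell averages and letting $M\to\infty$ completes the proof.

%======================================================================
\end{document}
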